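\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dom}{\operatorname{dom}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Strict positivity of SSF and BMV measures]{Strict positivity of spectral shift functions and of infinite-dimensional BMV measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the positivity of higher order spectral shift functions to a lower bound whose constant is optimal up to a factor less than two, and we find exactly where these functions vanish. We also determine the gaps in the support of the Bessis--Moussa--Villani measure. The results hold for Schatten--von Neumann perturbations of possibly unbounded self-adjoint operators.
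\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to sharpen two positivity theorems of perturbation theory, one for the BMV measure and one for higher order spectral shift functions. In each case we keep the hypotheses on the operators, replace nonnegativity by an explicit lower bound, and identify where the object vanishes.

Bessis, Moussa, and Villani \cite{BMV} conjectured, and Stahl \cite{Stahl} proved, that $t\mapsto\Tr e^{-H-tV}$ is the Laplace transform of a positive measure for Hermitian matrices $H$ and $V\ge0$. Stahl also related the support of this measure to the irreducible factors of $\det(\lambda-H-tV)$. Pradhan and Skripka \cite[Theorem 5.4]{PS25} reached operators with essential spectrum. They showed that if $H\ge0$ and if $V\ge0$ lies in the $n$th Schatten--von Neumann ideal $\Scal^n$, then
\begin{equation}\label{bmv}
(-1)^n\Tr\Big(\frac{d^n}{dt^n}e^{-H-tV}\Big)=\int_{[0,\infty)}e^{-ts}\,d\mu(s),\qquad t\ge0,
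\end{equation}
for a finite positive measure $\mu$. In Theorem \ref{thm:bmv} we bound the moments of $\mu$ from below and prove that every gap in its support comes from a common reducing subspace of $H$ and $V$.

We turn to spectral shift functions. Throughout, $H$ is a self-adjoint, possibly unbounded, operator in a separable Hilbert space $\Hcal$. We write $E_H$ for its spectral measure and $I_H$ for the closed convex hull of its spectrum. The norm of $\Scal^p$ is $\|\cdot\|_p$. By $B(\R^d)$ we denote the algebra of functions $h(a)=\int e^{ix\cdot a}\,dm_h(x)$, where $m_h$ is a finite complex measure, normed by $\|h\|_B=|m_h|(\R^d)$.

The next result is due to Krein \cite{Krein} for $n=1$, Koplienko \cite{Kop} for $n=2$, and Potapov, Skripka, and Sukochev \cite{PSS} for $n\ge3$; see \cite[Theorem 1.1]{PS25}.

\begin{thm}\label{thm:ssf}
Let $n\in\N$ and $V=V^*\in\Scal^n$. There is exactly one $\eta_n=\eta_{n,H,V}\in L^1(\R)$ such that, for all Schwartz functions $f$,
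\[
\Tr\Big(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}\Big)=\int_\R f^{(n)}\eta_n\,d\lambda.
\]
It vanishes outside the closed convex hull $G$ of $\sigma(H)\cup\sigma(H+V)$.
\end{thm}

Consider the sign condition
\begin{equation}\label{sign}
\varepsilon V^n\ge0,\quad\text{where }\varepsilon=1\text{ for even $n$ and }\varepsilon\in\{1,-1\}\text{ for odd $n$}.
\end{equation}
It is automatic for even $n$, and for odd $n$ it says that $V$ is sign-definite. After the partial results of \cite{Sk17}, it was proved in \cite[Theorem 4.1]{PS25} that \eqref{sign} implies $\varepsilon\eta_n\ge0$. The proof rests on Hein\"avaara's theorem \cite{Otte} that, for matrices, $\varepsilon\Tr\frac{d^n}{dt^n}f(H+tV)\ge0$ whenever $f^{(n)}\ge0$. Subsequent work has enlarged the class of operators: \cite{PS26} treats relatively Schatten perturbations, and \cite{PRT} proves the BMV conjecture in finite von Neumann algebras. In \cite{DLV}, BMV traces are compared with those of a commuting pair obtained by pinching.

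In Theorem \ref{thm:main} we prove that, for $n\ge3$, under \eqref{sign}, and for $0\le f^{(n)}\in B(\R)$,
\begin{equation}\label{intro}
\varepsilon\Tr\Big(\frac{d^n}{dt^n}f(H+tV)\Big)\ge\frac12\,
\frac{\big\|\frac{d}{dt}f^{(n-1)}(H+tV)\big\|_n^n}{\|f^{(n)}\|_\infty\,\|f^{(n)}\|_B^{\,n-2}},
\end{equation}
where the derivatives are understood as in \eqref{der}. Theorem \ref{thm:lower} is the corresponding lower bound for $\eta_n$. No constant greater than $1$ can replace $\frac12$ in \eqref{intro}. With $\|\cdot\|_\infty$ in place of $\|\cdot\|_B$, the inequality fails for every even $n\ge4$ and every positive constant (Proposition \ref{prop:false}).

In Theorem \ref{thm:zero} we show that, for $n\ge3$, under \eqref{sign}, and for almost every $\lambda$,
\[
\eta_n(\lambda)=0\quad\Longleftrightarrow\quad E_H((-\infty,\lambda))=E_{H+V}((-\infty,\lambda)).
\]
In particular, if $H$ and $V$ have no nontrivial common reducing subspace, then $\varepsilon\eta_n>0$ almost everywhere on $G$, spectral gaps included. For matrices one can see this by comparing $\eta_n$ with $\eta_2$ through the measure of \cite{Otte}. That comparison is unavailable when $V\notin\Scal^2$.

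Our proofs regard the traces in question as nonnegative functions of $V$ and use the fact that a nonnegative function with Lipschitz gradient controls its gradient. This principle is familiar from \cite{Glaeser,BH}, and here it turns trace inequalities into information about operators. We combine it with Hein\"avaara's measure, the Weyl functional calculus \cite{Anderson}, and the triangular wave from the classical proof of Bernstein's inequality \cite[Chapter 11]{Boas}.

Section \ref{sec:weyl} prepares the tools, and Section \ref{sec:der} proves \eqref{intro}. Sections \ref{sec:ssf} and \ref{sec:bmv} treat spectral shift functions and the BMV measure, respectively.

\section{Operator integrals and Weyl calculus}\label{sec:weyl}

This section collects the facts that reduce our problems to matrices, and puts Hein\"avaara's theorem in the form we need.

Let $\Delta_k=\{u\in[0,1]^{k+1}:u_0+\dots+u_k=1\}$ carry the uniform probability measure $du$. For $h\in B(\R)$, $k\in\N$, and bounded $V=V^*$, set
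\[
D_k(h;H,V)=\int_\R\int_{\Delta_k}e^{ixu_0H}Ve^{ixu_1H}\cdots Ve^{ixu_kH}\,du\,dm_h(x).
\]
Then $\|D_k\|\le\|h\|_B\|V\|^k$ and $\|D_k\|_1\le\|h\|_B\|V\|_k^k$. For Schwartz functions $f$, Duhamel's formula gives
\begin{equation}\label{der}
\frac{d^k}{dt^k}f(H+tV)=D_k(f^{(k)};H+tV,V).
\end{equation}
The same holds for the Wiener classes of \cite[Theorem 2.6]{PS25}. If $H=\operatorname{diag}(\lambda_j)$ is a matrix, then
\begin{equation}\label{entries}
D_k(h;H,V)_{j_0j_k}=\sum_{j_1,\dots,j_{k-1}}V_{j_0j_1}\cdots V_{j_{k-1}j_k}\int_{\Delta_k}h\Big(\sum_{i=0}^ku_i\lambda_{j_i}\Big)du.
\end{equation}

\begin{lma}\label{lem:taylor}
If $V=V^*\in\Scal^n$ and $h\in B(\R)$, then
\[
\int_\R h\,\eta_n\,d\lambda=\frac1{(n-1)!}\int_0^1(1-t)^{n-1}\Tr D_n(h;H+tV,V)\,dt.
\]
In particular, $\int\eta_n\,d\lambda=\Tr(V^n)/n!$.
\end{lma}

\begin{proof}
The difference of the two sides is $\int\phi\,dm_h$, where $\phi$ is bounded, continuous, and independent of $h$. By \eqref{der} and Taylor's formula, it vanishes when $h=f^{(n)}$ for a Schwartz function $f$. Hence $x^n\phi(x)\equiv0$, and $\phi=0$.
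\end{proof}

\begin{lma}\label{lem:approx}
Let $V=V^*\in\Scal^n$. There are finite-rank projections $P_j$, with ranges in $\dom H$, such that $H_j=P_jHP_j$ tends to $H$ in the strong resolvent sense, $V_j=P_jVP_j$ tends to $V$ in $\Scal^n$, and
\[
D_k(h;H_j+tV_j,V_j)\to D_k(h;H+tV,V)\quad\text{in }\Scal^{\max\{n/k,1\}}
\]
for all $h\in B(\R)$, $k\in\N$, and $t\in\R$. Moreover, $\int h\,\eta_{n,H_j,V_j}\,d\lambda\to\int h\,\eta_{n,H,V}\,d\lambda$.
\end{lma}

\begin{proof}
Take a sequence that is dense in $\dom H$ for the graph norm, and let $P_j$ project onto the span of its first $j$ terms. Then $P_j\uparrow I$, so $V_j\to V$ in $\Scal^n$. On the core $\bigcup_jP_j\Hcal$, the operators $H_j+tV_j$ converge pointwise to $H+tV$. They therefore converge in the strong resolvent sense, and their unitary groups converge strongly \cite[Section VIII.7]{RS}. Multiplication by strongly convergent unitary groups preserves convergence in $\Scal^n$. The claims now follow from H\"older's inequality, dominated convergence, and Lemma \ref{lem:taylor}.
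\end{proof}

We regard $H_j$ and $V_j$ as matrices on $P_j\Hcal$. As such, they satisfy $I_{H_j}\subset I_H$ and $I_{V_j}\subset I_V$, so condition \eqref{sign} passes to $V_j$.

For the rest of this section, $H$ and $V$ are Hermitian matrices. Their Weyl calculus \cite{Anderson} is the matrix-valued distribution $\Op=\Op_{H,V}$ in the variables $(a,v)\in\R^2$ determined by
\[
\Op(e^{i(xa+yv)})=e^{i(xH+yV)}.
\]
By the Paley--Wiener theorem it is supported in $I_H\times I_V$. Hence it acts continuously on $C^\infty(\R^2)$. We write $h\otimes g$ for the function $h(a)g(v)$.

\begin{lma}\label{lem:weyl}
Let $Y$ be a Hermitian matrix, and let $F$, $f$, and $h\in B(\R)$ be smooth.
\begin{enumerate}[(i)]
\item $\Op(F)$ is Hermitian for real $F$, and $\Op(f(xa+yv))=f(xH+yV)$. For real $t,R$ we have $\Op_{H+tV,V+R}(F)=\Op_{H,V}(F(a+tv,v+R))$.
\item $\|\Op(F)\|\le\|F\|_B$ and $\Op(h\otimes v^k)=D_k(h;H,V)$.
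\item $\frac d{ds}\Tr\Op_{H,V+sY}(F)=\Tr\big(Y\Op_{H,V+sY}(\partial_vF)\big)$.
\item $\|\Op_{H,V+Y}(F)-\Op_{H,V}(F)\|_2\le\|\partial_vF\|_B\|Y\|_2$.
\end{enumerate}
\end{lma}

\begin{proof}
The identities in (i) hold for exponentials, and they extend by a cutoff and Fourier inversion.

Let $T$ be a compactly supported distribution with bounded Fourier transform. Mollifying a smooth $F\in B(\R^2)$ shows that $T(F)=\int T(e^{i(xa+yv)})\,dm_F(x,y)$. This gives (ii), because
\[
\Op(v^ke^{i(xa+yv)})=(-i\partial_y)^ke^{iX}=\int_{\Delta_k}e^{iu_0X}V\cdots Ve^{iu_kX}\,du,\qquad X=xH+yV.
\]

By Duhamel's formula, $\frac d{ds}\Op_{H,V+sY}(F)|_{s=0}=T(\partial_vF)$. Here $T$ is the distribution, again supported in $I_H\times I_V$, with
\[
T(e^{i(xa+yv)})=\int_0^1e^{iuX}Ye^{i(1-u)X}\,du.
\]
The right-hand side has trace $\Tr(Ye^{iX})$ and Hilbert--Schmidt norm at most $\|Y\|_2$. Using this at each point $V+sY$ proves (iii) and (iv).
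\end{proof}

\begin{thm}[{\cite[Theorem 1.4]{Otte}}]\label{thm:otte}
For Hermitian matrices $A,C$ there is a positive measure $\gamma$ on $\R^2$ with the following property. If $f$ is measurable, $f(s)/s$ is locally integrable, and $\tilde f(s)=\int_0^1\frac{1-u}{u}f(us)\,du$, then
\[
\Tr\tilde f(xA+yC)=\int f(xa+yc)\,d\gamma(a,c),\qquad x,y\in\R.
\]
\end{thm}

The next lemma is a reformulation of this theorem, and we claim no novelty for it. A closely related planar measure appears in \cite{DLV}.

\begin{lma}\label{lem:pos}
The following assertions hold.
\begin{enumerate}[(i)]
\item Let $h\ge0$ and $g$ be smooth, with $g$ nonnegative and convex on a neighborhood of $I_V$. Then $\Tr\Op(h\otimes g)\ge0$.
\item There is a finite positive measure $w$ on $I_H\times\operatorname{conv}(I_V\cup\{0\})$ such that $\Tr\Op(F)=\int\partial_v^2F\,dw$ for every smooth $F$ with $F(a,0)=\partial_vF(a,0)=0$.
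\end{enumerate}
\end{lma}

\begin{proof}
(i) In Theorem \ref{thm:otte}, the choice $f(s)=|s|$ shows that $\gamma$ has a finite first moment. The indicator of $\{|s|>M\}$, with $M$ large, shows that its support is bounded. Put $L=a\partial_a+c\partial_c$. The choices $f(s)=s^k$, $k\ge1$, give
\begin{equation}\label{euler}
\Tr\Op_{A,C}(F)=\int(L^2+L)F\,d\gamma
\end{equation}
for polynomials $F$ with $F(0)=0$. By polynomial approximation, \eqref{euler} holds for all smooth $F$ with $F(0)=0$.

Suppose first that $g$ is convex and nondecreasing on $\R$ and vanishes near $-\infty$. For large $R$, the function $F(a,c)=h(Ra/c)g(c-R)$ is smooth and vanishes for $c\le1$. Moreover,
\[
(L^2+L)F=h(Ra/c)\big(c^2g''(c-R)+2cg'(c-R)\big)\ge0.
\]
Thus \eqref{euler} for the pair $(H,V+R)$ gives $\Tr\Op\big(h(\frac{Ra}{v+R})g(v)\big)\ge0$, and we let $R\to\infty$. Replacing $V$ by $-V$ covers nonincreasing convex $g$ that vanish near $+\infty$.

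In general, let $b$ minimize $g$ on a compact interval slightly larger than $I_V$. On that interval, $g=g(b)+g_++g_-$, where $g_\pm$ are monotone convex functions on $\R$, each vanishing on a half-line. The constant contributes $g(b)\Tr h(H)\ge0$. Mollify this decomposition, apply the two cases above, and pass to the limit.

(ii) Define a distribution by $w(\Phi)=\Tr\Op\big(\int_0^v(v-b)\Phi(a,b)\,db\big)$. It has the stated support and satisfies the stated identity. By (i), it is nonnegative on tensor products of nonnegative test functions. Its convolutions with product mollifiers are therefore nonnegative, so $w$ is a positive measure.
\end{proof}

\section{Lower bound for operator derivatives}\label{sec:der}

In this section we prove \eqref{intro} and examine its sharpness. We begin with two dimension-free inequalities for Hermitian matrices $H,V$. Both use the positivity from Lemma \ref{lem:pos} at a suitably perturbed $V$.

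\begin{lma}\label{lem:grad}
Let $h,g\ge0$ be smooth, with $g$ convex and $h,g''\in B(\R)$. Then
\[
\|\Op(h\otimes g')\|_2^2\le2\|h\|_B\|g''\|_B\Tr\Op(h\otimes g).
\]
\end{lma}

\begin{proof}
The function $\Phi(V)=\Tr\Op_{H,V}(h\otimes g)$ is nonnegative on all Hermitian matrices. By Lemma \ref{lem:weyl}, its gradient is $X=\Op_{H,V}(h\otimes g')$, and this gradient is $\ell$-Lipschitz in $\|\cdot\|_2$ for every $\ell>\|h\|_B\|g''\|_B$. Hence
\[
0\le\Phi(V-X/\ell)\le\Phi(V)-\frac{\|X\|_2^2}{2\ell}.\qedhere
\]
\end{proof}

Let $\chi$ be the triangular wave defined by $\chi(v)=v$ on $[-1,1]$ and $\chi(v+2)=-\chi(v)$. We set $\chi'=0$ at the corners. The expansion
\[
\chi(v)=\frac8{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi v}{2}
\]
shows that $\|\chi\|_B=1$.

\begin{lma}\label{lem:level}
Let $h\in B(\R)\setminus\{0\}$ be smooth, real, and nonnegative on $I_H$. Put $\alpha=\|h\|_\infty$, $\beta=\|h\|_B$, and $D=D_1(h;H,V)$. Then, for every $r>0$,
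\begin{equation}\label{level}
\int h(a)\big(1-\chi'(v/r)\big)\,dw(a,v)\ge\frac1{2\alpha}\Tr\,(|D|-\beta r)_+^2.
\end{equation}
\end{lma}

\begin{proof}
Let $\psi$ be the convolution of $r\chi(\cdot/r)$ with an even nonnegative mollifier. Then $\psi(0)=0$, $\psi'\le1$, and $\|\psi\|_B\le r$. Set
\[
g(v)=\int_0^v(b-\psi(b))\,db,\qquad\Phi(V)=\Tr\Op_{H,V}(h\otimes g).
\]
By Lemma \ref{lem:pos}(ii), $\Phi(V)=\int h\otimes(1-\psi')\,dw$. For the same reason, $\Phi$ is nonnegative on all Hermitian matrices.

Let $Y$ be Hermitian. By \eqref{entries}, $\Tr(YD_1(h;H,Y))\le\alpha\|Y\|_2^2$. Lemma \ref{lem:weyl} therefore gives, for $s\ge0$,
\begin{align*}
\frac d{ds}\Phi(V+sY)&=\Tr\big(YD_1(h;H,V+sY)\big)-\Tr\big(Y\Op_{H,V+sY}(h\otimes\psi)\big)\\
&\le\Tr(YD)+s\alpha\|Y\|_2^2+\beta r\|Y\|_1.
\end{align*}
Integrating over $[0,1]$, we get
\[
0\le\Phi(V+Y)\le\Phi(V)+\Tr(YD)+\frac\alpha2\|Y\|_2^2+\beta r\|Y\|_1.
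\]
Choose $Y=-\alpha^{-1}\operatorname{sgn}(D)(|D|-\beta r)_+$. The last three terms then add up to $-\frac1{2\alpha}\Tr(|D|-\beta r)_+^2$. Finally, $\psi'\to\chi'(\cdot/r)$ boundedly and pointwise as the mollifier shrinks.
\end{proof}

For $n\ge3$, define
\[
\kappa_n=\frac12\Big(1-\frac1{3^{n-2}}+\frac1{5^{n-2}}-\cdots\Big)^{-1}.
\]
Thus $\kappa_3=2/\pi$, and $\kappa_n>1/2$ for every $n$.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $H$ be self-adjoint in $\Hcal$, and let $V=V^*\in\Scal^n$ satisfy \eqref{sign}. If $h\in B(\R)\setminus\{0\}$ is real and nonnegative on $I_H$, then
\begin{equation}\label{main}
\varepsilon\Tr D_n(h;H,V)\ge\kappa_n\,\frac{\|D_1(h;H,V)\|_n^n}{\|h\|_\infty\,\|h\|_B^{\,n-2}}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:approx}, we may assume that $H$ and $V$ are matrices. We may also assume that $h$ is smooth. Indeed, replace $h$ by $h*\rho+\|h-h*\rho\|_\infty$, where $\rho$ is a nonnegative mollifier. These functions tend to $h$ uniformly, and their norms exceed those of $h$ by at most $o(1)$, so \eqref{entries} allows passage to the limit.

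Multiply \eqref{level} by $(n-2)r^{n-3}$ and integrate over $r>0$. Apart from the corners, $1-\chi'(x)$ equals $2$ when $4j+1<|x|<4j+3$ for some integer $j\ge0$, and equals $0$ otherwise. Hence
\[
\int_0^\infty\big(1-\chi'(v/r)\big)(n-2)r^{n-3}\,dr=\frac{|v|^{n-2}}{\kappa_n}.
\]
For $s\ge0$ we also have
\[
\int_0^\infty(s-\beta r)_+^2(n-2)r^{n-3}\,dr=\frac{2s^n}{n(n-1)\beta^{n-2}}.
\]
Consequently,
\[
n(n-1)\int h(a)|v|^{n-2}\,dw\ge\kappa_n\frac{\|D\|_n^n}{\alpha\beta^{n-2}}.
\]
By \eqref{sign}, $|v|^{n-2}=\varepsilon v^{n-2}$ on the support of $w$. The left-hand side therefore equals $\varepsilon\Tr\Op(h\otimes v^n)=\varepsilon\Tr D_n(h;H,V)$.
\end{proof}

For $h=1$ we have $D_n=V^n$ and $D_1=V$. So the norm $\|\cdot\|_n$ in \eqref{main} cannot be replaced by $\|\cdot\|_p$ with $p<n$, and the best constant lies in $[\kappa_n,1]$. We do not know its exact value.

For $n=2$, formula \eqref{entries} gives $\Tr D_2=\Tr(VD_1)\ge\|D_1\|_2^2/\|h\|_\infty$. This suggests that the supremum norm might suffice in every order. We disprove this by using a lacunary spectrum, a device familiar from \cite{Davies}.

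\begin{ppsn}\label{prop:false}
Let $n\ge4$ be even and $c>0$. There are Hermitian matrices $H,V$ and a function $h\in C_c^\infty(\R)$ with $0\le h\le1$ such that
\[
\Tr D_n(h;H,V)<c\,\|D_1(h;H,V)\|_n^n.
\]
\end{ppsn}

\begin{proof}
Take an orthonormal basis $e_0,\dots,e_{2N}$. Let $V=X+X^*$, where
\[
Xe_{2k}=e_0+e_{2k-1}-\sum_{k<l\le N}e_{2l-1},\qquad1\le k\le N,
\]
and $X$ annihilates the other basis vectors. Let $V_{(m)}$ be the compression of $V$ to the span of $e_0,\dots,e_m$, and put $x_k=e_0+e_{2k-1}$. Then
\[
V_{(2k-1)}x_k=0,\qquad V_{(2k)}=V_{(2k-1)}+x_ke_{2k}^*+e_{2k}x_k^*.
\]
So the nonzero eigenvalues of $V_{(2k)}$ are those of $V_{(2k-1)}$ together with $\pm\sqrt2$.

For $R>1$, let $He_m=R^me_m$. Choose $h\in C_c^\infty(\R)$ with $0\le h\le1$ so that on $[R^{m-1/2},R^m]$ it equals $1$ for $m=2,4,\dots,2N$ and $0$ for the other $m\in\{0,\dots,2N\}$. As $R\to\infty$, the integral in \eqref{entries} tends to $1$ if $\max_ij_i\in\{2,4,\dots,2N\}$, and to $0$ otherwise. Therefore
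\[
\Tr D_n\to\sum_{k=1}^N\big(\Tr V_{(2k)}^n-\Tr V_{(2k-1)}^n\big)=2^{n/2+1}N,\qquad D_1e_0\to\sum_{k=1}^Ne_{2k}.
\]
In the limit, $\|D_1\|_n^n\ge N^{n/2}$. It remains to take $N$ large, and then $R$ large.
\end{proof}

The matrix $V$ in this example is indefinite. We leave open whether the supremum norm suffices for sign-definite $V$.

\section{Strict positivity of spectral shift functions}\label{sec:ssf}

Throughout this section, $n\ge3$, $H$ is self-adjoint in $\Hcal$, and $V=V^*\in\Scal^n$ satisfies \eqref{sign}. We write $H(t)=H+tV$. Our first result contains the inequality $\varepsilon\eta_n\ge0$ of \cite{PS25}.

\begin{thm}\label{thm:lower}
If $h\in B(\R)\setminus\{0\}$ is real and nonnegative on $G$, then
\[
\varepsilon\int_\R h\,\eta_n\,d\lambda\ge\frac{\kappa_n}{\|h\|_\infty\|h\|_B^{\,n-2}}\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\,\|D_1(h;H(t),V)\|_n^n\,dt.
\]
For $h=1$, equality holds with $1$ in place of $\kappa_n$.
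\end{thm}

\begin{proof}
Since $I_{H(t)}\subset G$ for $t\in[0,1]$, this follows from Lemma \ref{lem:taylor} and Theorem \ref{thm:main}.
\end{proof}

To locate the zeros of $\eta_n$, we need to draw a conclusion from its smallness on an arbitrary set of positive measure. Fix a smooth convex function $p$ with $p(x)=x_+$ for $|x|\ge1$, and put $p_\delta(x)=\delta p(x/\delta)$. Then $p_\delta''$ is nonnegative, is supported in $[-\delta,\delta]$, and satisfies $\|p_\delta''\|_B=\|p''\|_B/\delta$.

\begin{lma}\label{lem:local}
Let $0<\tau<1/2$, $\delta>0$, and $M\ge\|V\|$. There are constants $C=C(\tau)$ and $C'=C'(n,\tau,\delta,M)$ such that
\[
\|D_2(p_\delta'';H(t),V)\|\le C\delta+C'\Big(\essinf_{(-\delta,\delta)}\varepsilon\eta_n\Big)^{1/2},\qquad t\in[\tau,1-\tau].
\]
\end{lma}

\begin{proof}
It suffices to prove the bound with $\varepsilon\int\varphi\,\eta_n\,d\lambda$ in place of the essential infimum, for every smooth probability density $\varphi$ supported in $(-\delta,\delta)$. By Lemma \ref{lem:approx}, we may then assume that $H$ and $V$ are matrices.

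By Lemmas \ref{lem:taylor} and \ref{lem:weyl}, $\int\varphi\,\eta_n\,d\lambda=\Tr\Op(F)$, where
\[
F(a,v)=\int_a^{a+v}\frac{(a+v-\lambda)^{n-1}}{(n-1)!}\varphi(\lambda)\,d\lambda.
\]
The function $\partial_v^2F$ is given by the same formula with $n-3$ in place of $n-1$. Hence $\varepsilon\partial_v^2F\ge0$ on the support of $w$. Let $\Omega$ be the set of points $(a,v)$ for which $a$ and $a+v$ have opposite signs and moduli at least $2\delta$. Lemma \ref{lem:pos}(ii) gives
\begin{equation}\label{wedge}
\frac{\delta^{n-3}}{(n-3)!}\,w(\Omega)\le\varepsilon\int\varphi\,\eta_n\,d\lambda.
\end{equation}

Put $h=p_\delta''$ and $r=3\delta/\tau$. Fix a real $\theta\in C_c^\infty(\R)$ equal to $v^2$ on $[-2,2]$, and let $\theta_r(v)=r^2\theta(v/r)$. Since $v^2-\theta_r(v)$ vanishes on $[-2r,2r]$, we can write
\[
v^2=\theta_r(v)+g_1'(v)-g_2'(v),\qquad|v|\le M+1,
\]
where each $g_i$ is smooth and convex, vanishes on $[-r,r]$, and has $g_i''\in C_c^\infty(\R)$. Thus
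\[
D_2(h;H(t),V)=\Op_{H(t),V}\big(h\otimes\theta_r+h\otimes g_1'-h\otimes g_2'\big).
\]
The first term has norm at most $\|h\|_B\|\theta_r\|_B=9\tau^{-2}\|p''\|_B\|\theta\|_B\,\delta$. For the other two, Lemmas \ref{lem:grad}, \ref{lem:weyl}(i), and \ref{lem:pos}(ii) give
\[
\|\Op_{H(t),V}(h\otimes g_i')\|^2\le2\|h\|_B\|g_i''\|_B\int\partial_v^2\big(h(a+tv)g_i(v)\big)\,dw.
\]
The integrand is bounded on $\{|v|\le M\}$ in terms of $\tau,\delta,M$. It vanishes unless $|a+tv|\le\delta$ and $|v|\ge r$, and these two conditions imply $(a,v)\in\Omega$. An application of \eqref{wedge} finishes the proof.
\end{proof}

Let $Z$ be the set of those $\lambda\in\R$ for which there is a projection $P_\lambda$ satisfying
\begin{equation}\label{split}
E_A((-\infty,\lambda))\le P_\lambda\le E_A((-\infty,\lambda])\quad\text{for }A=H\text{ and for }A=H+V.
\end{equation}
Such a projection reduces $H$ and $V$. It exists precisely when $E_H((-\infty,\lambda))\le E_{H+V}((-\infty,\lambda])$ and the same holds with $H$ and $H+V$ interchanged. Hence $Z$ is closed. If $\lambda$ is not one of the countably many eigenvalues of $H$ and $H+V$, then $\lambda\in Z$ means that $E_H((-\infty,\lambda))=E_{H+V}((-\infty,\lambda))$.

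\begin{thm}\label{thm:zero}
The following assertions hold.
\begin{enumerate}[(i)]
\item Every $\lambda\notin Z$ has a neighborhood on which the essential infimum of $\varepsilon\eta_n$ is strictly positive.
\item $\eta_n=0$ almost everywhere on $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) After a translation, $\lambda=0$. We assume that $\essinf_{(-\delta,\delta)}\varepsilon\eta_n=0$ for every $\delta>0$, and we show that $0\in Z$.

Step 1: $H(t)_+$ has vanishing second differences. Fix $\tau\in(0,1/2)$. For a continuous $f$ of at most linear growth, define on $\dom H$
\[
S(f)=f(H(\tau))-2f(H(\tfrac12))+f(H(1-\tau)).
\]
For $R>0$, the function $p_\delta-p_R$ belongs to $C_c^\infty(\R)$. So \eqref{der} and Lemma \ref{lem:local} give
\[
\|S(p_\delta-p_R)\|\le\sup_{t\in[\tau,1-\tau]}\|D_2(p_\delta''-p_R'';H(t),V)\|\le C\delta+\frac{\|p''\|_B\|V\|^2}{R}.
\]
As $R\to\infty$, the function $p_R(x)-Rp(0)-p'(0)x$ tends to $0$ pointwise and is bounded by $|x|$. Since $S$ annihilates affine functions, $S(p_R)\xi\to0$ for $\xi\in\dom H$. As $\delta\to0$, $p_\delta$ tends to $x_+$ uniformly. Thus $S(x_+)=0$, and then also $S(x_-)=0$. That is,
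\begin{equation}\label{affine}
2H(\tfrac12)_\pm=H(\tau)_\pm+H(1-\tau)_\pm\quad\text{on }\dom H.
\end{equation}

Step 2: construction of the projection. Let $P=E_{H(1/2)}((-\infty,0))$ and $t\in\{\tau,1-\tau\}$. All operators in \eqref{affine} are nonnegative. Hence $\langle H(t)_+\xi,\xi\rangle=0$ for $\xi\in P\dom H$, and $\langle H(t)_-\xi,\xi\rangle=0$ for $\xi\in P^\perp\dom H$. It follows that
\[
E_{H(t)}((-\infty,0))\le P\le E_{H(t)}((-\infty,0]).
\]
So $P$ reduces $H(\tau)$ and $H(1-\tau)$, and therefore reduces $H$ and $V$. Moreover, $H(t)\le0$ on $P\Hcal$ and $H(t)\ge0$ on $P^\perp\Hcal$. Since $P$ does not depend on $\tau$, letting $\tau\to0$ gives the same inequalities for $t=0$ and $t=1$. Thus $P$ satisfies \eqref{split} with $\lambda=0$.

(ii) For $\lambda\in Z$, the projection $P_\lambda$ splits $(H,V)$ into two pairs. By Theorem \ref{thm:ssf}, their spectral shift functions add up to $\eta_n$ and are supported in $(-\infty,\lambda]$ and $[\lambda,\infty)$, respectively. By Lemma \ref{lem:taylor},
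\begin{equation}\label{steps}
n!\,\varepsilon\int_{-\infty}^\lambda\eta_n=\Tr(P_\lambda|V|^n)=\sum_{s>0}s^n\operatorname{rank}\big(P_\lambda E_{|V|}(\{s\})\big),\qquad\lambda\in Z.
\end{equation}
The projections $P_\lambda$ increase with $\lambda$. Each rank in \eqref{steps} is therefore the restriction to $Z$ of a nondecreasing step function on $\R$ with values between $0$ and $\operatorname{rank}E_{|V|}(\{s\})$. By Fubini's theorem on series of monotone functions, the extended right-hand side has derivative zero almost everywhere. At a nonisolated point of $Z$ where both sides are differentiable, their derivatives agree. Hence $\eta_n=0$ almost everywhere on $Z$.
\end{proof}

\begin{cor}
Suppose that $H$ and $V$ have no nontrivial common reducing subspace. Then $\varepsilon\eta_n$ is essentially bounded below by a positive constant on each compact subset of the interior of $G$.
\end{cor}

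\begin{proof}
A projection satisfying \eqref{split} must be $0$ or $I$, which forces $\lambda\le\inf G$ or $\lambda\ge\sup G$.
\end{proof}

\section{Infinite-dimensional BMV measure}\label{sec:bmv}

We now apply the same ideas to the measure $\mu$ in \eqref{bmv}. For its support, the roles of $H$ and $V$ are interchanged. A general lower bound for $H$ is reduced to $H\ge0$ by a translation, which multiplies $\mu$ by a constant.

\begin{thm}\label{thm:bmv}
Let $n\in\N$, let $H\ge0$ be self-adjoint in $\Hcal$, and let $0\le V\in\Scal^n$. The measure $\mu$ in \eqref{bmv} has the following properties.
\begin{enumerate}[(i)]
\item For every integer $k\ge\max\{n,3\}$,
\[
\int s^{k-n}\,d\mu(s)\ge\kappa_k\Big\|\int_0^1e^{-uH}Ve^{-(1-u)H}\,du\Big\|_k^k.
\]
\item Let $J\subset(0,\infty)$ be an open interval and $s_0\in J$. Then $\mu(J)=0$ if and only if $J\cap\sigma(V)=\varnothing$ and $E_V((s_0,\infty))$ reduces $H$.
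\end{enumerate}
In particular, if $\dim\Hcal=\infty$ and $H,V$ have no nontrivial common reducing subspace, then $\operatorname{supp}\mu=[0,\|V\|]$.
\end{thm}

\begin{proof}
Let $H_j,V_j$ be the matrices from Lemma \ref{lem:approx}, with Weyl calculus $\Op_j$ and BMV measure $\mu_j$. A comparison of Laplace transforms shows that
\begin{equation}\label{muj}
\int g\,d\mu_j=\Tr\Op_j\big(e^{-a}v^ng(v)\big),\qquad g\in C^\infty(\R).
\end{equation}
Thus $\mu_j$ is supported in $I_V$. By \eqref{der} and Lemma \ref{lem:approx}, the Laplace transforms of $\mu_j$ converge to that of $\mu$. So $\mu_j\to\mu$ weakly, and $\mu$ is supported in $I_V$ as well.

(i) Let $h(a)=e^{-|a|}$, so that $\|h\|_B=\|h\|_\infty=1$. By \eqref{entries}, \eqref{muj}, and Lemma \ref{lem:approx},
\[
\int s^{k-n}\,d\mu=\Tr D_k(h;H,V),\qquad D_1(h;H,V)=\int_0^1e^{-uH}Ve^{-(1-u)H}\,du.
\]
Now apply Theorem \ref{thm:main}.

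(ii) If the two conditions hold, then $(H,V)$ is a direct sum of two pairs whose measures are supported on opposite sides of $J$. Hence $\mu(J)=0$.

Conversely, suppose that $\mu(J)=0$. For $\operatorname{Re}z>0$ and $\varphi\in C_c^\infty(\R)$, put
\[
A_z(\varphi)=\int_\R e^{-zH+iyV}\,dm_\varphi(y).
\]
The integrand is a contraction and has the Dyson expansion
\[
e^{-zH+iyV}=\sum_{k\ge0}\frac{(iy)^k}{k!}\int_{\Delta_k}e^{-u_0zH}V\cdots Ve^{-u_kzH}\,du.
\]
It follows that $A_z(\varphi)$ is holomorphic in $z$ and tends strongly to $\varphi(V)$ as $z\downarrow0$. It also follows that $A_z(\varphi)$ is the strong limit of $A_z^j(\varphi)=\Op_j(e^{-za}\varphi(v))$.

Let $\varphi\in C_c^\infty(J)$ be a probability density, and let $1\le z\le2$. Choose a smooth convex $g\ge0$ with $g''\in B(\R)$ and $g(a)=e^{-za}$ for $a\ge-1$. The function $5e^{-a}-e^{-za}$ is nonnegative and convex on a neighborhood of $[0,\infty)$. So Lemmas \ref{lem:grad} and \ref{lem:pos}(i), with the two matrices interchanged, give
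\[
\|A_z^j(\varphi)\|_2^2\le C\Tr A_z^j(\varphi)\le5C\Tr A_1^j(\varphi)=5C\int s^{-n}\varphi(s)\,d\mu_j(s),
\]
with $C$ independent of $j$. The right-hand side tends to $0$. Thus $A_z(\varphi)=0$ for $z\in[1,2]$, and by analyticity for all $z>0$. Letting $z\downarrow0$ gives $\varphi(V)=0$. Since $\varphi$ was arbitrary, $J\cap\sigma(V)=\varnothing$.

Take $\psi\in C_c^\infty(\R)$ with $\psi(v)=\int_{-\infty}^v\varphi$ for $v\le\|V\|+1$. Then $\psi(V)=E_V((s_0,\infty))$. Since $-zH_j+iyV_j$ commutes with its exponential,
\[
z[H_j,A_z^j(\psi)]=[V_j,A_z^j(\psi')]=[V_j,A_z^j(\varphi)].
\]
Multiply on both sides by $(H_j+1)^{-1}$ and let $j\to\infty$. This shows that $A_z(\psi)$ commutes with $(H+1)^{-1}$ for every $z>0$. Letting $z\downarrow0$, we conclude that $\psi(V)$ reduces $H$.

For the last assertion, note that $V$ is compact and nonzero. Hence $E_V((s_0,\infty))$ is a nontrivial projection whenever $0<s_0<\|V\|$, and (ii) applies.
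\end{proof}

\end{document}
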